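\documentclass[11pt]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}^n}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\bd}{\partial_\infty\Omega}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Capa}{Cap}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Solvability for operators with internal nonlinearity]{Sharp solvability criteria for nonlocal degenerate elliptic operators with internal nonlinearity}
\author{Claude}
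\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a necessary and sufficient condition for the solvability of H.~Yu's Dirichlet problem in the entire space for the operator $\int F(\delta u(x,y))|y|^{-n-\sigma}dy$. No concavity, superlinearity or conical behaviour at infinity is needed. If $F(t)=at+O(t^2)$ with $a>0$, we characterize solvability for convex data in an arbitrary open set, and in bounded sets the condition is the Wiener criterion of the fractional Laplacian. Both directions of this characterization fail if the exponent $2$ is lowered. We also show that solutions are classical without uniform ellipticity.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
The fully nonlinear nonlocal operators of Caffarelli and Silvestre \cite{CS1} are built from linear ones by taking infima and suprema. Yu \cite{Yu} proposed to put the nonlinearity under the integral sign, and introduced the operators
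\begin{equation*}
I[u,x]=\int F(\delta u(x,y))\,d\nu(y),\qquad d\nu(y)=\frac{dy}{|y|^{n+\sigma}},
\end{equation*}
where $\delta u(x,y)=u(x+y)+u(x-y)-2u(x)$. For $F(t)=t$ this is a positive multiple of $-(-\Delta)^{\sigma/2}$, which we denote by $\cL$.

Let $\Omega\subset\R$ be a nonempty open set, and let $C_0(\Omega)$ be the space of continuous functions on $\R$ that vanish outside $\Omega$ and at infinity. We study viscosity solutions of
\begin{equation}\label{DP}
\begin{cases}
I[u,x]=g(x,u-\phi)&\text{in }\Omega,\\
u-\phi\in C_0(\Omega).
\end{cases}
\end{equation}
Our standing assumptions are that $0<\sigma<2$ and:
\begin{itemize}
\item $F:\mathbb R\to\mathbb R$ is nondecreasing, $F(0)=0$ and $\Lip(F)\le L_1$.
\item $g:\R\times\mathbb R\to\mathbb R$ is continuous, $g(x,0)=0$, and for some $\mu>0$
\[
|g(x,t)-g(x',t)|\le L_2|x-x'|,\qquad g(x,t)-g(x,s)\ge\mu(t-s)\quad\text{if }t>s.
\]
\item $\phi$ and $\nabla\phi$ are Lipschitz, and $|\delta\phi(x,y)|\le C|y|^\gamma$ for $|y|\ge1$, with some $0\le\gamma<\sigma$. The last condition is automatic if $\sigma>1$.
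\end{itemize}

The setting of \cite{Yu}, which is modelled on Caffarelli-Charro \cite{CCh}, is the special case in which $\Omega=\R$, $\sigma>1$, $\phi$ is convex, $F\in C^1$ and $F'>0$. Existence is proved there \cite[Theorem 1.3]{Yu} under two more hypotheses: $\phi$ is close to a cone at infinity, and either $F$ is concave or $g$ is superlinear in $t$. Yu asks whether superlinearity can be removed, what happens in a general domain, and whether the hypotheses for regularity can be weakened. We address all three questions.

In the entire space the answer is elementary and complete.

\begin{thm}\label{T1}
Let $\Omega=\R$, and define $\theta(x)$ by $g(x,\theta(x))=I[\phi,x]$. Then \eqref{DP} has a solution if and only if $\theta(x)\to0$ as $|x|\to\infty$. The solution is unique, and
\[
\Lip(u)\le\Lip(\phi)+L_2/\mu .
\]
\end{thm}

Since $|\theta|\le|I[\phi]|/\mu$, it suffices that $I[\phi]\to0$. This holds for convex data close to a cone \cite[Lemma 4.3]{Yu}, so Theorem \ref{T1} contains Yu's existence theorem. The Lipschitz bound improves the $C^{(2-\sigma)/2}$ estimate of \cite[Theorem 1.2]{Yu}. For convex data the criterion becomes geometric under the condition
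\begin{equation}\label{U}
\sup_{x\in\Omega}|g(x,t)|\to0\quad\text{as }t\to0,
\end{equation}
which is automatic if $g$ does not depend on $x$ or if $\Omega$ is bounded.

\begin{cor}\label{C1}
Let $\Omega=\R$. If $\delta\phi(x,y)\to0$ as $|x|\to\infty$ for each fixed $y$, then \eqref{DP} is solvable. The converse is true if $\phi$ is convex, $F>0$ on $(0,\infty)$, and \eqref{U} holds.
\end{cor}

For instance, every datum with $D^2\phi\to0$ is allowed, however slow the decay. On the other hand, if $n\ge2$, $\sigma>1$, $F'>0$ and $g(x,t)=t$, there is no solution for $\phi=\sqrt{1+x_1^2}$.

We turn to general open sets. We write $x\to\bd$ when $x\in\Omega$ leaves every compact subset of $\Omega$. Let $\tau$ be the minimal nonnegative solution of the linear problem
\[
\tau-\cL\tau=1\ \text{ in }\Omega,\qquad \tau=0\ \text{ outside }\Omega .
\]
A boundary point is regular for the fractional Laplacian exactly when $\tau$ tends to $0$ there. The following is our main result.

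\begin{thm}\label{T2}
Let $\Omega$ be any open set, and suppose that
\begin{equation}\label{Q}
F(t)=at+O(t^2)\quad\text{as $t\to0$, for some $a>0$.}
\end{equation}
\begin{itemize}
\item[(a)] If $\tau(x)\sup_{\Omega\cap B_R(x)}|I[\phi]|\to0$ as $x\to\bd$ for every $R>0$, then \eqref{DP} has a unique solution, and $|u-\phi|\le C\tau$.
\item[(b)] If $\phi$ is convex and \eqref{U} holds, then \eqref{DP} is solvable if and only if
\begin{equation}\label{W}
\tau(x)\,\cL\phi(x)\to0\quad\text{as }x\to\bd.
\end{equation}
\item[(c)] If $\Omega$ is bounded, then \eqref{DP} is solvable for every $\phi$ if and only if every point of $\partial\Omega$ is regular for the fractional Laplacian. In that case $c\tau\le u-\phi\le C\tau$, with $c>0$, whenever $\phi$ is convex and not affine.
\end{itemize}
\end{thm}

Condition \eqref{W} involves neither $F$ nor $g$, and it treats the boundary and infinity together. One might hope that it is the right condition for every $C^1$ nonlinearity with $F'>0$. This is false in both directions, and the exponent $2$ in \eqref{Q} is optimal.

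\begin{thm}\label{T3}
Let $n\ge2$, $1<\sigma<2$, $1<p<2$, $\phi=\sqrt{1+|x|^2}$ and $g(x,t)=t$. There are $F_\pm\in C^{1,p-1}$ with $\frac12\le F_\pm'\le\frac32$ and $F_\pm(t)=t+O(|t|^p)$, and compact sets $E_\pm$, such that:
\begin{itemize}
\item for $F_+$ and $\Omega=\R\setminus E_+$, condition \eqref{W} holds but \eqref{DP} has no solution;
\item for $F_-$ and $\Omega=\R\setminus E_-$, condition \eqref{W} fails but \eqref{DP} has a solution.
\end{itemize}
\end{thm}

If the complement is thick, as for a Lipschitz domain, then $F$ may even vanish to infinite order at the origin.

\begin{thm}\label{T4}
Suppose that $F(t)\ne0$ for $t\neq0$, that $\limsup_{r\to0}r^{-n}|B_r(x_0)\setminus\Omega|>0$ for every $x_0\in\partial\Omega$, and, if $\Omega$ is unbounded, that $I[\phi,x]\to0$ as $|x|\to\infty$ in $\Omega$. Then \eqref{DP} has a unique solution.
\end{thm}

Finally we consider regularity. Classical solutions are obtained in \cite[Theorem 1.4]{Yu} when $F$ is uniformly elliptic, $F''$ is bounded and $D^2\phi$ is Lipschitz. None of these is needed.

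\begin{thm}\label{T5}
Suppose that $F$ is $C^1$ near $0$ with $F'(0)>0$, and that $g$ is locally $\alpha$-H\"older continuous, $0<\alpha\le1$. Let $u$ solve \eqref{DP} in an open set $\Omega$.
\begin{itemize}
\item[(a)] Then $u\in C^\beta_{loc}(\Omega)$ for some $\beta>\sigma$, and $u$ is a classical solution.
\item[(b)] If $\Omega=\R$, this holds for every $\beta<\sigma+\alpha$.
\item[(c)] Let $\Omega=\R$ and let $m\ge2$ be an integer. Suppose that the derivatives of orders $1,\dots,m$ of $F$, $\phi$ and $g$ are continuous and bounded, those of $g$ for $t$ in bounded sets. Then $u\in C^\beta_{loc}$ for every $\beta<\sigma+m$.
\end{itemize}
\end{thm}

For Lipschitz $g$ the exponent $1+\sigma$ in (b) cannot be exceeded. In particular the larger exponent stated in \cite[Theorem 1.4]{Yu} requires more regularity of $g$; see Remark \ref{sharp}.

We know of no existence theorem devoted to \eqref{DP} other than Yu's. General nonlocal Dirichlet problems in bounded domains are solved by Perron's method in Barles-Chasseigne-Imbert \cite{BCI} and Mou \cite{Mou}, where the boundary data are attained under sufficient conditions on the operator and the domain. The Wiener test for the fractional Laplacian is classical \cite{Lan}; see also Bj\"orn \cite{Bj}. It was extended to nonlinear nonlocal operators in divergence form by Kim-Lee-Lee \cite{KLL}; see Bj\"orn-Bj\"orn-Kim \cite{BBK} for recent developments. Those results rest on an energy, which is not available here. For second order equations in nondivergence form, Lee-Lee \cite{LL} work with a capacity that depends on the operator, and Miller \cite{Mil} showed that continuous coefficients can already change the set of regular points. Theorem \ref{T3} is in the spirit of Miller's result. The key to Theorem \ref{T2} is a nonlocal form of the Hopf-Cole substitution, the usual device for removing quadratic gradient terms (see for instance \cite{Imb}).

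Section 2 contains definitions and the linear facts that we quote. In Section 3 we prove a comparison principle and construct a Lipschitz entire solution. Section 4 contains the existence theorems, Section 5 the counterexamples, and Section 6 the regularity theory. We leave open the problem of finding a capacity, necessarily depending on $F$, that describes the regular points when \eqref{Q} fails.

\section{Preliminaries}
Call a continuous function $u$ \emph{admissible} if, for some $\gamma'<\sigma$, one has $|\delta u(x,y)|\le C|y|^{\gamma'}$ for $|y|\ge1$, locally uniformly in $x$. If a paraboloid touches such a function from above near $x$, then $I[u,x]$ is well defined in $[-\infty,\infty)$.

\begin{defi}
Let $f$ be continuous in an open set $U$. An admissible function $u$ satisfies $I[u]\ge f$ in $U$ if $I[u,x]\ge f(x)$ at every $x\in U$ at which a paraboloid touches $u$ locally from above. Supersolutions are defined symmetrically, and a solution is both a subsolution and a supersolution.
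\end{defi}

This is equivalent to the definition by test functions used in \cite{CS1,Yu}. One direction is the monotonicity of $F$. The other follows by shrinking the neighbourhood in which the test function is used and applying monotone convergence, as in \cite[Proposition 2.4]{Yu}.

\begin{lem}\label{stab}
Let $F_j$ be nondecreasing and uniformly Lipschitz, with $F_j(0)=0$ and $F_j\to F$. Let $u_j$ be admissible uniformly in $j$, let $u_j\to u$ in $\R$ and $f_j\to f$ in $U$ locally uniformly, with $f$ continuous, and let $0\le r_j\to0$. Suppose that $\int_{|y|>r_j}F_j(\delta u_j)\,d\nu\ge f_j$ at the points of $U$ where $u_j$ is touched from above. Then $I[u]\ge f$ in $U$.
\end{lem}

\begin{proof}
Let a paraboloid $P$ touch $u$ from above at $x_0\in U$. We may assume that the contact is strict. Then $u_j-P$ attains its maximum over a fixed small ball at points $x_j\to x_0$. Thus $F_j(\delta u_j(x_j,y))\le C\min\{|y|^2,|y|^{\gamma'}\}$, and Fatou's lemma gives $f(x_0)\le I[u,x_0]$.
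\end{proof}

Throughout the paper we put
\[
H=L_1\sup_x\int|\delta\phi(x,y)|\,d\nu(y),\qquad M=1+H/\mu .
\]
Then $|I[\phi]|\le H$ and $I[\phi+z]\le I[z]+H$. By dominated convergence, $I[\phi]$ and $\cL\phi$ are uniformly continuous. We fix a smooth function $\zeta$ with $\zeta(0)=0$, $0<\zeta\le1$ elsewhere, and $\zeta=1$ outside $B_1$. The functions $\zeta_{x_0,r}(x)=\zeta((x-x_0)/r)$ satisfy $\int|\delta\zeta_{x_0,r}|\,d\nu\le Cr^{-\sigma}$.

The \emph{reflected problem} has data $-F(-t)$, $-g(x,-t)$, $-\phi$. It satisfies the standing assumptions, and its solutions are the negatives of the original ones. So it is enough to prove one-sided estimates.

We quote the following linear facts. See \cite{Lan,BH} for the potential theory and \cite{FR} for the regularity theory.

\begin{itemize}
\item[(L1)] Let $D_j\Subset\Omega$ be smooth open sets increasing to $\Omega$. There are $\tau_j\in C_0(D_j)\cap C^\infty(D_j)$ with $0\le\tau_j\le1$ and $\tau_j-\cL\tau_j=1$ in $D_j$. They increase to $\tau$, which is smooth in $\Omega$ and solves the same equation there. (In $\Omega$ one has $\tau(x)=1-\mathbb E_xe^{-T}$, where $T$ is the exit time of the stable process generated by $\cL$.)
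\item[(L2)] A point $x_0\in\partial\Omega$ is regular for $\cL$ if and only if $\tau(x)\to0$ as $x\to x_0$. For $\sigma<n$ this is equivalent to
\[
\int_0^1\frac{\Capa(\overline B_r(x_0)\setminus\Omega)}{r^{n-\sigma}}\,\frac{dr}r=\infty .
\]
Here $\Capa(K)$ is the supremum of the masses of the measures $m$ on $K$ with $|\cdot|^{\sigma-n}*m\le1$. It vanishes if $\mathcal H^{n-\sigma}(K)<\infty$. Moreover $\cL|x|^{\sigma-n}=0$ for $x\ne0$.
\item[(L3)] A viscosity solution of $\cL v=0$ in $\R$ with $|v|\le C(1+|x|^\beta)$, $0<\beta<\sigma$, is a polynomial of degree at most $\beta$.
\item[(L4)] If $v$ is bounded and $\cL v\in C^r(\R)$, where $r>0$ and $r,r+\sigma\notin\mathbb N$, then $v\in C^{r+\sigma}(\R)$. These are the global H\"older spaces, whose norms include the supremum norm.
\end{itemize}

\section{Comparison principle and Lipschitz regularity}
Our assumptions are weaker than those of \cite[Theorem 1.1]{Yu}, so we include a proof of comparison. It is the usual doubling of variables; compare \cite{BI,CS1}.

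\begin{lem}\label{diff}
Suppose $0\le\lambda\le F'\le\Lambda$ a.e., and put $\cM^+v=\int(\Lambda(\delta v)^+-\lambda(\delta v)^-)\,d\nu$. Let $u_1,u_2$ be admissible and uniformly continuous, with $v=u_1-u_2$ bounded. If $I[u_1]\ge f_1$ and $I[u_2]\le f_2$ in $U$, then $\cM^+v\ge f_1-f_2$ in $U$.
\end{lem}

\begin{proof}
Let $P$ touch $v$ from above at $x_0\in U$. For small $r,\eta>0$, take a cutoff $\chi$ supported in $B_{2r}(x_0)$ and equal to $1$ on $B_r(x_0)$, and put $\psi=\chi P+(1-\chi)v+\eta\zeta_{x_0,1}$. The function
\[
\Psi_j(x,x')=u_1(x)-u_2(x')-\psi(x)-j|x-x'|^2
\]
vanishes at $(x_0,x_0)$ and is at most $-\eta\zeta_{x_0,1}(x)+u_2(x)-u_2(x')-j|x-x'|^2$. As $u_2$ is uniformly continuous, the set $\{\Psi_j\ge0\}$ is compact for large $j$ and shrinks to $(x_0,x_0)$. Let $(x_j,x_j')$ be a maximum point. Then $u_1$ is touched from above at $x_j$, and $u_2$ from below at $x_j'$. Comparing with the values at $(x_j\pm y,x_j'\pm y)$ gives
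\[
\delta u_1(x_j,y)\le\delta u_2(x_j',y)+\delta\psi(x_j,y).
\]
Hence $f_1(x_j)\le f_2(x_j')+\cM^+\psi(x_j)$. Let $j\to\infty$, then $\eta\to0$, and finally $r\to0$, using Fatou's lemma in the last step.
\end{proof}

\begin{cor}\label{comp}
Let $w_1,w_2$ be bounded and uniformly continuous, with $I[\phi+w_1]\ge g(x,w_1)$ and $I[\phi+w_2]\le g(x,w_2)$ in $U$. Then $w_1-w_2$ cannot attain a positive global maximum at a point of $U$. In particular \eqref{DP} has at most one solution.
\end{cor}

\begin{proof}
At such a point we would have $0\ge\cM^+(w_1-w_2)\ge\mu(w_1-w_2)>0$.
\end{proof}

We now solve the equation without prescribing a limit at infinity. This is what allows us to dispense with a decaying supersolution. As in \cite{CCh}, the Lipschitz bound comes from translation invariance.

\begin{prop}\label{entire}
There is a solution of $I[u]=g(x,u-\phi)$ in $\R$ with $|u-\phi|\le M$ and $\Lip(u)\le L_0:=\Lip(\phi)+L_2/\mu$.
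\end{prop}

\begin{proof}
Let $X$ be the set of functions that satisfy these two bounds. It is complete for the uniform distance. Fix $r>0$ and put
\[
A=2L_1\nu(\R\setminus B_r),\qquad Su=\int_{|y|>r}F(\delta u)\,d\nu+Au .
\]
The map $S$ preserves order, commutes with translations, and satisfies $S(u+c)=Su+Ac$ for constants $c$. Therefore, for $u,v\in X$,
\[
\|Su-Sv\|_\infty\le A\|u-v\|_\infty,\qquad \Lip(Su)\le AL_0,\qquad |Su-A\phi|\le H+AM .
\]
Define $Tu$ pointwise by $g(x,Tu-\phi)+A\,Tu=Su$. Then $|Tu-\phi|\le(H+AM)/(\mu+A)\le M$. If $Tu(x+h)-Tu(x)>L_0|h|$, then $Tu-\phi$ increases by more than $L_2|h|/\mu$ from $x$ to $x+h$. So the term $g(\cdot,Tu-\phi)$ increases too, which contradicts $\Lip(Su)\le AL_0$. Thus $T$ maps $X$ into itself, and it is a contraction with ratio $A/(A+\mu)$.

Its fixed point $u_r$ satisfies $\int_{|y|>r}F(\delta u_r)\,d\nu=g(x,u_r-\phi)$. Let $r\to0$ and apply the Arzel\`a-Ascoli theorem and Lemma \ref{stab}.
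\end{proof}

The behaviour at infinity will be recovered from a local estimate.

\begin{lem}\label{local}
Let $z\le M$ be bounded and continuous, with $I[\phi+z]\ge g(x,z)$ in $\{z>0\}$. If $z(x_0)>0$ and $R>0$, there is $\bar x\in B_R(x_0)$ with
\[
z(\bar x)\ge z(x_0),\qquad g(\bar x,z(\bar x))\le I[\phi,\bar x]+C_0R^{-\sigma},
\]
where $C_0=C(n,\sigma)L_1M$.
\end{lem}

\begin{proof}
The function $z-M\zeta_{x_0,R}$ is positive at $x_0$ and nonpositive outside $B_R(x_0)$. Let $\bar x$ be a global maximum point. Then $z(\bar x)\ge z(x_0)$, $z$ is touched from above at $\bar x$, and $\delta z(\bar x,\cdot)\le M\delta\zeta_{x_0,R}(\bar x,\cdot)$. The inequality for $z$ at $\bar x$ gives the claim.
\end{proof}

\section{Existence of viscosity solutions}
We begin with the entire space.

\begin{proof}[Proof of Theorem \ref{T1}]
Let $u$ be given by Proposition \ref{entire}. Lemma \ref{local} and reflection give
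\[
|u-\phi|(x)\le\sup_{B_R(x)}|\theta|+\mu^{-1}C_0R^{-\sigma}\qquad\text{for all }R>0 .
\]
If $\theta\to0$, the choice $R=|x|/2$ shows that $u$ solves \eqref{DP}. It is the only solution by Corollary \ref{comp}.

Conversely, let $\phi+w$ solve \eqref{DP}. Fix $r>0$, let $|x_0|>4r$, and put $R=|x_0|/2$ and $s=\sup_{B_R(x_0)}|w|$. The function $w+2s\zeta_{x_0,r}$ attains its minimum over $\overline B_R(x_0)$ at some $\bar x\in B_r(x_0)$. Splitting the integral at $|y|=R/2$, we get
\[
g(\bar x,s)\ge I[\phi+w,\bar x]\ge I[\phi,\bar x]-Csr^{-\sigma}-C\|w\|_\infty R^{-\sigma}.
\]
Replacing $\bar x$ by $x_0$ in $g(\bar x,s)$ and $I[\phi,\bar x]$ costs at most $\eps(r)$, where $\eps(r)\to0$ as $r\to0$, independently of $x_0$. Since $s\to0$ as $|x_0|\to\infty$, we obtain $\limsup_{|x_0|\to\infty}\theta(x_0)\le\eps(r)/\mu$. Now let $r\to0$ and use reflection.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C1}]
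If $\delta\phi(x,y)\to0$ for each $y$, then $I[\phi]\to0$ by dominated convergence. Conversely, $\theta\to0$ and \eqref{U} imply $I[\phi]\to0$. The functions $\delta\phi(x,\cdot)$ are nonnegative and uniformly Lipschitz. If $\delta\phi(x_j,y_0)\ge2\eta>0$ with $|x_j|\to\infty$, then $F(\delta\phi(x_j,\cdot))\ge F(\eta)>0$ in a fixed ball around $y_0$. This contradicts $I[\phi,x_j]\to0$.
\end{proof}

In a general open set we reduce existence to an a priori estimate. Let $\cS$ be the set of bounded continuous functions $z\le M$ such that
\[
\{z>0\}\Subset\Omega\qquad\text{and}\qquad I[\phi+z]\ge g(x,z)\ \text{ in }\{z>0\}.
\]
Put $\omega=\sup_{z\in\cS}z^+$, and let $\check\omega$ be the corresponding function for the reflected problem. By Lemma \ref{local},
\begin{equation}\label{far}
\mu\,\omega(x)\le\sup_{\Omega\cap B_R(x)}|I[\phi]|+C_0R^{-\sigma}\qquad(x\in\Omega,\ R>0).
\end{equation}
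Moreover, if $b\ge0$ is a bounded Borel function on $\R$ which is $C^2$ in $\Omega$, then
\begin{equation}\label{barrier}
I[\phi+b]\le\mu b\ \text{ in }\Omega\quad\Longrightarrow\quad\omega\le b .
\end{equation}
Indeed, otherwise $z-b$ has a positive global maximum for some $z\in\cS$, at a point of $\{z>0\}$. At that point $\mu z\le I[\phi+z]\le I[\phi+b]\le\mu b$, which is absurd.

\begin{prop}\label{reduce}
If $\omega+\check\omega\to0$ as $x\to\bd$, then \eqref{DP} has a solution, and $-\check\omega\le u-\phi\le\omega$.
\end{prop}

\begin{proof}
For large $j$ let $\Omega_j=\{x\in B_j:\dist(x,\R\setminus\Omega)>1/j\}$ and
\[
g_j(x,t)=g(x,t)+N_j\min\{1,\dist(x,\Omega_j)\}\arctan t,\qquad N_j>0 .
\]
This function satisfies the standing assumptions with the same $\mu$. Proposition \ref{entire} gives a Lipschitz function $w_j$ with $|w_j|\le M$ and $I[\phi+w_j]=g_j(x,w_j)$ in $\R$. Let $r=1/(4j)$. If $\dist(x,\Omega_j)\ge2r$, then Lemma \ref{local} for $g_j$ and reflection give
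\[
N_j\,r\arctan|w_j(x)|\le H+C_0r^{-\sigma}.
\]
So for $N_j$ large, $|w_j|\le1/j$ outside a compact subset of $\Omega$. Then $w_j-1/j\in\cS$, and similarly for $-w_j-1/j$ and the reflected problem. Hence
\[
-\check\omega-1/j\le w_j\le\omega+1/j\quad\text{in }\R .
\]
For $i\ge j$, both $\phi+w_i$ and $\phi+w_j$ solve the original equation in the bounded set $\Omega_j$. By Corollary \ref{comp},
\[
\|w_i-w_j\|_\infty\le\sup_{\R\setminus\Omega_j}(\omega+\check\omega)+2/j\longrightarrow0 .
\]
The uniform limit $w$ lies between $-\check\omega$ and $\omega$, so it belongs to $C_0(\Omega)$. By Lemma \ref{stab}, $\phi+w$ solves the equation in $\Omega$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
By \eqref{far}, $\omega\to0$ at infinity. By Proposition \ref{reduce} and reflection, it remains to show that $m:=\limsup_{x\to x_0}\omega(x)$ vanishes for $x_0\in\partial\Omega$.

Suppose that $m>0$. Let $0<\eta<m/6$, and choose $r$ with $\omega\le m+\eta$ in $\overline B_{2r}(x_0)$. There are $c_0>0$, independent of $\eta$, and arbitrarily small $\rho<r/3$ with $|B_\rho(x_0)\setminus\Omega|\ge c_0\rho^n$. Take $x_1\in B_\rho(x_0)$ and $z\in\cS$ with $z(x_1)>m-\eta$. The maximum of $z-2\eta\zeta_{x_1,\rho}$ over $\overline B_{2r}(x_0)$ is attained at some $\bar x\in B_\rho(x_1)$, and $z(\bar x)>m-\eta$. Thus $\delta z(\bar x,y)\le2\eta\,\delta\zeta_{x_1,\rho}(\bar x,y)$ for $|y|<r$, and $\delta z(\bar x,y)\le2M$ for all $y$. If $\bar x+y\in B_\rho(x_0)\setminus\Omega$, then $|y|<3\rho$ and
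\[
\delta z(\bar x,y)\le(m+\eta)-2(m-\eta)\le-m/2 .
\]
Consequently
\[
0\le I[\phi+z,\bar x]\le H+Cr^{-\sigma}+\bigl(C\eta+3^{-n-\sigma}c_0F(-m/2)\bigr)\rho^{-\sigma}.
\]
The bracket is negative for small $\eta$, and letting $\rho\to0$ gives a contradiction.
\end{proof}

For thin complements we compare $I$ with $\cL$. In the rest of this section we assume \eqref{Q}. After dividing $F$ and $g$ by $a$, we may take $a=1$.

\begin{lem}\label{HC}
There is $k>0$ such that
\begin{equation}\label{exp}
G(t):=\frac{1-e^{-kt}}k\le F(t)\le\frac{e^{kt}-1}k\qquad\text{for all }t\in\mathbb R .
\end{equation}
For every function $w$ and all $x,y$ one then has
\begin{equation}\label{hc}
F(\delta w(x,y))\le\frac{\delta(e^{2kw})(x,y)}{2k\,e^{2kw(x)}},\qquad
G(\delta w(x,y))\ge-\frac{\delta(e^{-2kw})(x,y)}{2k\,e^{-2kw(x)}} .
\end{equation}
\end{lem}

\begin{proof}
By \eqref{Q} and the Lipschitz bound, there is $B>0$ with $|F(t)-t|\le Bt^2$ for all $t$. Let $k=16B$. For $t\ge-2/k$, Taylor's formula gives
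\[
(e^{kt}-1)/k\ge t+\tfrac12e^{-2}kt^2\ge t+Bt^2\ge F(t).
\]
For $t<-2/k$, monotonicity gives $F(t)\le-2/k+4B/k^2<-1/k<(e^{kt}-1)/k$. Next, by the inequality between the geometric and arithmetic means,
\[
e^{k\delta w(x,y)}\le\tfrac12\bigl(e^{2k(w(x+y)-w(x))}+e^{2k(w(x-y)-w(x))}\bigr).
\]
This proves the upper bounds in \eqref{exp} and \eqref{hc}. The lower bounds follow by reflection.
\end{proof}

\begin{lem}\label{upper}
There is $C$ such that $\omega+\check\omega\le C\tau$.
\end{lem}

\begin{proof}
Let $s=1+A\tau$ and $b=\frac1{2k}\log s$. In $\Omega$ we have $\cL s=s-1-A$, so \eqref{hc} gives
\[
I[\phi+b]-\mu b\le H+\frac1{2k}\Bigl(1-\frac{A+1}s-\mu\log s\Bigr).
\]
The infimum of $(A+1)/s+\mu\log s$ over $s\ge1$ tends to infinity with $A$. So the right-hand side is negative for large $A$, and \eqref{barrier} yields $\omega\le b\le A\tau/(2k)$. The same argument applies to $\check\omega$.
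\end{proof}

\begin{lem}\label{lower}
Assume \eqref{U}, and that $\delta\phi(x,\cdot)\ge0$ for all $x\in\Omega$. Let $\phi+w$ solve \eqref{DP}. Then $w\ge0$, and for each $\eta>0$ there is $A$ such that $\tau\le Aw$ on $\Omega\cap\{\cL\phi\ge\eta\}$.
\end{lem}

\begin{proof}
Since $\phi$ is a subsolution, Corollary \ref{comp} gives $w\ge0$. Put $v=(1-e^{-2kw})/(2k)$, so that $0\le v\le w$. We have $G(s+t)=G(s)+e^{-ks}G(t)$, and $w$ is bounded. So Lemma \ref{HC} gives $c>0$ such that, for $x\in\Omega$,
\begin{equation}\label{low}
F(\delta w+\delta\phi)\ge e^{2kw(x)}\delta v+c\min\{1,\delta\phi\}.
\end{equation}
There is $\kappa>0$ such that $c\int\min\{1,\delta\phi\}\,d\nu\ge2\kappa$ on $\Omega\cap\{\cL\phi\ge\eta/2\}$. To see this, choose $R$ with $\int_{|y|>R}|\delta\phi|\,d\nu\le\eta/4$ for all $x$, and note that $\delta\phi$ is uniformly bounded for $|y|\le R$. By \eqref{U}, choose $t_0>0$ with $g(x,t_0)\le\kappa$ in $\Omega$.

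Let $x_0\in\Omega$ satisfy $\cL\phi(x_0)\ge\eta$. If $w(x_0)\ge t_0/2$, any $A\ge2/t_0$ will do. Otherwise, by uniform continuity, $w\le t_0$ and $\cL\phi\ge\eta/2$ in $B_r(x_0)$, where $r$ does not depend on $x_0$. If $v$ is touched from below at $x\in\Omega\cap B_r(x_0)$, then so is $\phi+w$, and integrating \eqref{low} gives
\begin{equation}\label{low2}
\cL v(x)\le-\kappa e^{-2kt_0}.
\end{equation}
Let $\psi=\zeta_{x_0,r}$, and take $A$ with $A\kappa e^{-2kt_0}>1+\|\cL\psi\|_\infty$. Let $\tau_j$ be as in (L1). If $\tau_j-\psi-Av$ were positive somewhere, it would have a global maximum at some $x\in D_j\cap B_r(x_0)$. There $v$ is touched from below, and
\[
A\cL v(x)\ge\cL\tau_j(x)-\cL\psi(x)\ge-1-\|\cL\psi\|_\infty,
\]
contrary to \eqref{low2}. Hence $\tau_j(x_0)\le Av(x_0)\le Aw(x_0)$, and we let $j\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
(a) Multiplying the bounds in Lemma \ref{upper} and \eqref{far}, and using $\tau\le1$, we find
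\[
\omega(x)^2\le C\tau(x)\sup_{\Omega\cap B_R(x)}|I[\phi]|+CR^{-\sigma}.
\]
The same holds for $\check\omega$. Let $x\to\bd$ and then $R\to\infty$, and apply Proposition \ref{reduce}.

(b) If $\phi+w$ is a solution, Lemma \ref{lower} gives $0\le\tau\cL\phi\le\eta+C_\eta w$ in $\Omega$ for every $\eta>0$. This implies \eqref{W}.

Conversely, assume \eqref{W}. Every sequence $x_j\to\bd$ has a subsequence along which $\tau(x_j)\to0$ or $\cL\phi(x_j)\to0$. To verify the hypothesis of (a), it is enough to show that $\sup_{B_R(x_j)}|I[\phi]|\to0$ in the second case. In that case the nonnegative, uniformly Lipschitz functions $\delta\phi(x_j,\cdot)$ tend to $0$ locally uniformly. By convexity,
\begin{equation}\label{convex}
0\le\phi(x_j+y)-\phi(x_j)-\nabla\phi(x_j)\cdot y\le\delta\phi(x_j,y).
\end{equation}
Therefore $\sup_{x\in B_R(x_j)}\delta\phi(x,y)\to0$ for each $y$, and dominated convergence finishes the proof.

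(c) If all boundary points are regular, apply (L2) and (a). For the converse, take a nonzero $\phi\in C_c^\infty(\R\setminus\overline\Omega)$ with $\phi\ge0$. Then $\delta\phi(x,\cdot)\ge0$ for $x\in\Omega$, and $\inf_\Omega\cL\phi>0$. Lemma \ref{lower} gives $\tau\le A(u-\phi)$, so $\tau\to0$ at $\partial\Omega$. Finally, if $\phi$ is convex and not affine, then $\cL\phi>0$ everywhere by \eqref{convex}, and Lemma \ref{lower} gives the lower bound for $u-\phi$.
\end{proof}

\section{Sharpness of the quadratic condition}
In this section we prove Theorem \ref{T3}, with
\[
F_\pm(t)=t\pm\frac12\int_0^{t^-}\min\{1,r\}^{p-1}\,dr .
\]
Note that $\pm(F_\pm(t)-t)$ is nonnegative and nonincreasing, and equals $|t|^p/(2p)$ on $[-1,0]$. For our datum, $\cL\phi$ is continuous and positive, and both $\cL\phi$ and $I[\phi]$ tend to $0$ at infinity.

Both sets are Cantor sets of the critical dimension $s=n-\sigma$. For $q\ge0$ let
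\[
\ell(r)=\log(e+1/r),\qquad h(r)=r^s\ell(r)^{-q}.
\]
Take $r_0$ small and define $r_j$ by $h(r_j)=2^{-nj}h(r_0)$. The ratios $r_{j+1}/r_j$ are then uniformly close to $2^{-n/s}<1/2$. Start with a cube of side $r_0$, and replace each cube of side $r_j$ by its $2^n$ corner cubes of side $r_{j+1}$. The limit is a compact null set $E$ whose natural probability measure $m$ satisfies
\begin{equation}\label{mass}
m(B_r(x))\le Ch(r)\quad(x\in\R,\ r>0),\qquad m(B_r(z))\ge ch(r)\quad(z\in E,\ r\le1).
\end{equation}
Let $\Omega=\R\setminus E$ and $d=d(x)=\dist(x,E)$. For $N\ge1$ put
\[
K(r)=r^{-s}\Bigl(1+\frac{\ell(r)}N\Bigr)^q,\qquad V(x)=\int K(|x-z|)\,dm(z),\qquad
\lambda(r)=K(r)h(r)=\Bigl(\frac1{\ell(r)}+\frac1N\Bigr)^q .
\]
All constants below are independent of $N$. The kernel $K$ is decreasing, with $r|K'|\le CK$. The function $\lambda$ is nondecreasing, and
\[
N^{-q}\le\lambda\le2^q,\qquad\lambda(r^2)\ge2^{-q}\lambda(r),\qquad\lambda(tr)\le(1+\log t)^q\lambda(r)\quad(t\ge1).
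\]
If $|x'-x|\le\rho$, summation over dyadic annuli gives
\begin{equation}\label{tail}
\int_{|z-x|\ge2\rho}\bigl|K(|x'-z|)-K(|x-z|)\bigr|\,dm(z)\le C\sum_{i\ge1}2^{-i}\lambda(2^i\rho)\le C\lambda(\rho).
\end{equation}

The next lemma shows that the nonlinear part of $F_\pm$ is active at every point near $E$.

\begin{lem}\label{gain}
We have $V(x)\to\infty$ as $d(x)\to0$. There are $C_1,c,d_0>0$ such that, if $0<d=d(x)\le d_0$, then
\[
V(x-y)-V(x)\ge-C_1\lambda(d),\qquad V(x+y)-V(x)\ge(C_1+2)\lambda(d)
\]
for all $y$ in a set $Y$ with $\nu(Y)\ge cd^{-\sigma}$.
\end{lem}

\begin{proof}
The ball $B_{4d}(x)$ contributes at most $C\lambda(d)$ to $V(x)$. So \eqref{tail} with $\rho=2d$ gives
\begin{equation}\label{near}
V(x')-V(x)\ge\int_{B_{4d}(x)}K(|x'-z|)\,dm(z)-C_1\lambda(d)\qquad\text{if }|x'-x|\le2d .
\end{equation}
Let $z_0\in E$ be nearest to $x$. By \eqref{mass} there is $T>1$ such that $B_r(z_0)\setminus B_{r/T}(z_0)$ has mass at least $ch(r)$ for all $r\le1$. If $|x'-z_0|\le r$, this annulus contributes at least $c\lambda(r)$ to $V(x')$. Taking $x'=x$ and all radii $r=T^{-i}\in[d,1]$ proves the first claim.

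Now let $d\le d_0:=T^{-J}$ and $x'\in B_{T^{-J}d}(z_0)$. The $J$ annuli with $r=T^{-i}d$, $0\le i<J$, lie in $B_{4d}(x)$ and have $r\ge d^2$. So the integral in \eqref{near} is at least $cJ\lambda(d)$. Fix $J$ with $cJ\ge2C_1+2$, and take $Y=B_{T^{-J}d}(z_0-x)\subset B_{2d}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3} for $F_+$]
Fix $1<q<1/(p-1)$, and let $E_+=E$. For $z\in E$ and $r\le1$, the Riesz potential of the restriction of $m$ to $B_r(z)$ is everywhere at most $C\sum_{i\ge0}\ell(2^{-i}r)^{-q}\le C\ell(r)^{1-q}$. Hence $\Capa(E\cap\overline B_r(z))\ge cr^s/\ell(r)$. By (L2) all points of $E$ are regular, and \eqref{W} holds.

Next we estimate $\cL V$. Since $|\ell(tr)-\ell(r)|\le|\log t|$, the function $\xi\mapsto K(r|\xi|)/K(r)-|\xi|^{-s}$ is bounded in absolute value by $CN^{-1}|\xi|^{-s}(1+|\log|\xi||)^q$. Its $C^2$ norm on $\{\frac12\le|\xi|\le2\}$ is at most $C/N$. As $\cL|\xi|^{-s}=0$ away from the origin, scaling gives $|\cL(K(|\cdot|))(x)|\le CN^{-1}|x|^{-\sigma}K(|x|)$. Summing over dyadic annuli, we get
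\[
|\cL V|\le CN^{-1}\lambda(d)\,d^{-\sigma}\quad\text{in }\Omega .
\]
Let $0<\eps\le2^{-q}$. Lemma \ref{gain} now gives
\[
I[-\eps V]\ge\eps\lambda(d)\,d^{-\sigma}\Bigl(-\frac CN+c(\eps N^{-q})^{p-1}\mathbf 1_{\{d\le d_0\}}\Bigr).
\]
Since $q(p-1)<1$, we can choose $N=N(\eps)$ so that the bracket is positive for $d\le d_0$. Then $I[-\eps V]\ge-C\eps$ in $\Omega$, with $C$ independent of $\eps$. As $V$ decreases with $N$, we also have $\eps V\to0$ pointwise in $\Omega$ as $\eps\to0$.

Suppose that $\phi+w$ solves \eqref{DP}. Then $w\ge0$ by Corollary \ref{comp}. Let $\chi\in C_c^\infty(\R)$ satisfy $0\le\chi\le1$ and $\chi=1$ near $E$, and put $v=\eta\chi-\eps V$. If $v>w$ somewhere, then $v-w$ has a positive global maximum at some $x\in\Omega\cap\supp\chi$, because $V\to\infty$ at $E$. At that point $w$ is touched from below, and
\[
\eta\ge w(x)\ge I[\phi+w,x]\ge I[\phi+v,x]\ge\tfrac12\min_{\supp\chi}\cL\phi-C\eta-C\eps .
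\]
This is impossible for a fixed small $\eta>0$ and all small $\eps$. Letting $\eps\to0$, we obtain $w\ge\eta\chi$ in $\Omega$. This contradicts $w\in C_0(\Omega)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3} for $F_-$]
Take $q=0$ and $E_-=E$. Then $\mathcal H^s(E)<\infty$, so no point of $E$ is regular and \eqref{W} fails. Now $\lambda\equiv1$, $V$ does not depend on $N$, and in $\Omega$
\[
\cL V=0,\qquad|\nabla V|\le C/d,\qquad V\le C\log(2+1/d).
\]
Fix $x\in\Omega$ and put $a(y)=V(x+y)-V(x)$. We claim that
\begin{equation}\label{moment}
\int(a^2+|a|^3)\,d\nu\le Cd^{-\sigma}.
\end{equation}
For $|y|\le d/2$ we use $|a|\le C|y|/d$. For the other $y$, \eqref{mass} and \eqref{tail} give
\[
|a(y)|\le C\log\bigl(2+|y|/d\bigr)+C\log\bigl(2+|y|/d(x+y)\bigr).
\]
By \eqref{mass}, $E\cap B_{2R}(x)$ is covered by $C(R/t)^s$ balls of radius $t\le R$, so $|B_R(x)\cap\{d(\cdot)<t\}|\le CR^n(t/R)^\sigma$. Hence the mean of $|a|^3$ over $B_{2^id}$ is at most $C(1+i)^3$ for $i\ge0$. Summing over $i$ proves \eqref{moment}.

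Let $\beta=2-p$ and $B=2(H+1)$. For large $N\ge B$ put
\[
S=N+V,\qquad b=B(N/S)^\beta,
\]
with $b=0$ on $E$. Below, $S$ and $b$ are evaluated at $x$, so that $b(x+y)=b\,(1+a(y)/S)^{-\beta}$. We have
\[
(1+a/S)^{-\beta}-1+\beta a/S\le CS^{-2}(a^2+|a|^3).
\]
For $a\ge-S/2$ this is Taylor's formula. For $a<-S/2$ we use $1+a/S\ge1/S$, so the left-hand side is at most $S\le8|a|^3/S^2$. Since $\cL V=0$, \eqref{moment} gives $\cL b\le CbS^{-2}d^{-\sigma}$. If $d\le d_0$ and $N$ is large, Lemma \ref{gain} gives $\delta b(x,y)\le-\beta b/S$ for $y\in Y$. As $b/S\le1$, we conclude that
\[
I[b]\le d^{-\sigma}\bigl(CbS^{-2}-c(b/S)^p\mathbf 1_{\{d\le d_0\}}\bigr).
\]
The quotient of $(b/S)^p$ by $bS^{-2}$ is $b^{p-1}S^{2-p}\ge B^{p-1}N^{2-p}$. So for large $N$,
\[
I[b]\le-\tfrac c2\,d^{-\sigma}(b/S)^p\ \text{ if }d\le d_0,\qquad I[b]\le1\ \text{ in all of }\Omega .
\]
Where $V\le N$ we have $b\ge H+1$, and hence $I[\phi+b]\le b$. Where $V>N$ we have $b/S\ge S^{-2}$ and, for large $N$, $d\le e^{-c'S}\le d_0$. There $I[\phi+b]\le H-\frac c2e^{c'\sigma S}S^{-2p}\le0$ if $N$ is large.

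By \eqref{barrier}, $\omega\le b$, and $b\to0$ at $E$. By \eqref{far}, $\omega\to0$ at infinity. Since $I[\phi]\ge0$, the zero function is a barrier for the reflected problem, so $\check\omega=0$. Proposition \ref{reduce} gives a solution.
\end{proof}

\section{Regularity of the solution}
A solution is uniformly continuous, so at small scales it only sees $F$ near the origin. Thus the equation is a small perturbation of a linear one, however degenerate $F$ is elsewhere. The relevant extremal operators are
\[
\cM^\pm_\eps v=\cL v\pm\eps\int|\delta v|\,d\nu,\qquad0<\eps\le\tfrac12 .
\]
Let $\varrho(x)=(1+|x|)^{-n-\sigma}$. The first lemma is an estimate of Cordes-Nirenberg type, as in Caffarelli-Silvestre \cite{CS2}. We prove the form we need by a blow-up argument in the style of Serra \cite{Ser}.

\begin{lem}\label{CN}
Let $0<\beta<\sigma$, $\beta\ne1$. There are $\eps$ and $C$ such that, if $v$ is bounded and continuous, and $\cM^+_\eps v\ge-A$ and $\cM^-_\eps v\le A$ in $B_2$, then
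\[
\|v\|_{C^\beta(B_{1/2})}\le C\Bigl(A+\sup_{B_2}|v|+\int|v|\varrho\,dx\Bigr).
\]
\end{lem}

\begin{proof}
Let $E(v,R)$ be the distance in $L^\infty(B_R)$ from $v$ to the polynomials of degree less than $\beta$. We claim that, for small $\eps$, if the two inequalities hold in $B_{1/\eps}$ with $A=\eps$, and $E(v,R)\le R^\beta$ for all $R\ge1$, then $E(v,1)\le2^{-\beta}$.

Otherwise there are counterexamples $v_j$ with $\eps_j\to0$. Subtract from $v_j$ its best approximation on $B_1$, which does not change $\delta v_j$. Comparing the best approximations on consecutive dyadic balls gives $|v_j|\le C(1+|x|^\beta)$. By \cite[Theorem 12.1]{CS1}, a bounded function with $\cM^+_{1/2}v\ge-A$ and $\cM^-_{1/2}v\le A$ in a ball has an interior H\"older bound in terms of $A+\|v\|_\infty$. Applying this to cutoffs of $v_j$, we find a locally uniformly convergent subsequence. By Lemma \ref{stab} and (L3), the limit is a polynomial of degree less than $\beta$. This contradicts $E(v_j,1)>2^{-\beta}$.

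To prove the lemma, we multiply by a cutoff and normalize, so that $|v|\le1$ in $\R$ and the inequalities hold in $B_1$ with $A=1$. Fix $r_0\le\eps/2$ with $r_0^\sigma\le\eps$, and let $x_0\in B_{1/2}$. By the claim and induction, the functions $v_i(x)=2^{i\beta}v(x_0+2^{-i}r_0x)$, $i\ge0$, satisfy $E(v_i,R)\le R^\beta$ for all $R\ge1$. Campanato's characterization of $C^\beta$ gives the estimate.
\end{proof}

In an arbitrary open set the solution need not be H\"older continuous up to the boundary, and this affects the tail of the operator. What replaces it is H\"older continuity in the mean. The proof combines the bump function argument of Silvestre \cite{Sil} with hole filling.

\begin{lem}\label{mean}
There is $\kappa=\kappa(n,\sigma)\in(0,\sigma/2]$ with the following property. If $z$ is bounded and continuous, and $\cM^+_{1/2}z\ge-A$ in $\R$, then
\[
\int|z(x+h)-z(x)|\varrho(x)\,dx\le C'|h|^\kappa\qquad\text{for }|h|\le1,
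\]
where $C'$ depends on $n$, $\sigma$, $A$ and $\|z\|_\infty$.
\end{lem}

\begin{proof}
In this proof $C$ depends only on $n$ and $\sigma$. Let $Z_r(x)=\max_{\overline B_r(x)}z$. Fix $x$ and $r$, and put
\[
D=\int_{|y|>1}\bigl(Z_{5r|y|}(x)-Z_r(x)\bigr)d\nu(y),\qquad t=Z_{5r}(x)-Z_r(x)\le CD .
\]
Take $x_1\in\overline B_r(x)$ with $z(x_1)=Z_r(x)$. The function $z-t\zeta_{x_1,r}$ attains its maximum over $\overline B_{5r}(x)$ at some $\bar x\in B_r(x_1)$, and $z(\bar x)\ge Z_r(x)$. So $\delta z(\bar x,y)$ is at most $t\,\delta\zeta_{x_1,r}(\bar x,y)$ for $|y|\le r$, and at most $2(Z_{5|y|}(x)-Z_r(x))$ for $|y|>r$. Thus $\int(\delta z(\bar x,y))^+d\nu\le Cr^{-\sigma}D$, and the inequality for $z$ gives
\[
\int(\delta z(\bar x,y))^-d\nu\le Cr^{-\sigma}D+2A .
\]
If $\bar x+y\in B_r(x)$, then $|y|\le3r$ and $(\delta z(\bar x,y))^-\ge Z_r(x)-z(\bar x+y)-t$. Therefore
\[
Z_r(x)-\frac1{|B_r|}\int_{B_r(x)}z\le CD+CAr^\sigma .
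\]

The function $e(r)=\int(Z_r-z)\varrho\,dx$ is bounded and nondecreasing. We integrate the last inequality against $\varrho$. Since $\nabla\varrho\in L^1$, replacing the mean of $z$ by $z$ costs at most $C'r$. We obtain
\[
e(r)\le C\int_{|y|>1}\bigl(e(5r|y|)-e(r)\bigr)d\nu(y)+C'\min\{1,r\}^{\sigma/2}
\]
for $r\le1$, and for $r>1$ this is trivial. Let $\nu_1=\nu(\R\setminus B_1)$, and choose $\kappa\in(0,\sigma/2]$ with $C\int_{|y|>1}(5|y|)^\kappa d\nu\le C\nu_1+\frac12$. Then the finite numbers $N_\rho=\sup_{r\ge\rho}r^{-\kappa}e(r)$ satisfy
\[
(1+C\nu_1)N_\rho\le(\tfrac12+C\nu_1)N_\rho+C'.
\]
So $e(r)\le2C'r^\kappa$ for all $r$. Finally, $|z(x+h)-z(x)|\le(Z_{|h|}-z)(x)+(Z_{|h|}-z)(x+h)$, and $\varrho(x)\le C\varrho(x+h)$ for $|h|\le1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T5}]
We may assume that $F'(0)=1$. Put $w=u-\phi$ and $f(x)=g(x,w(x))$. Fix $\beta_0\in(\sigma/2,\sigma)$ with $\beta_0\neq1$, and let $\eps$ be given by Lemma \ref{CN} for this exponent. Choose $t_0>0$ with $|F'-1|\le\eps$ on $[-t_0,t_0]$. Let $\tilde F$ agree with $F$ on this interval and be continued with slope $1$, and let $\tilde I$ be its operator. There is $r_0>0$ such that $|\delta u(x,y)|\le t_0$ for all $x$ and all $|y|\le r_0$. Hence
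\begin{equation}\label{mod}
\tilde I[u]=f+T\ \text{ in }\Omega,\qquad T(x)=\int_{|y|>r_0}(\tilde F-F)(\delta u(x,y))\,d\nu(y).
\end{equation}
The function $T$ is bounded, and
\begin{equation}\label{Tmod}
|T(x+h)-T(x)|\le C|u(x+h)-u(x)|+C\int|u(x'+h)-u(x')|\varrho(x'-x)\,dx' .
\end{equation}

(a), (b). By \eqref{mod}, $\cM^+_\eps w\ge f-C$ and $\cM_\eps^-w\le f+C$ in $\Omega$. So $w\in C^{\beta_0}_{loc}(\Omega)$ by Lemma \ref{CN} and scaling. Where $w>0$ we have $f\ge0$ and $\delta(w^+)\ge\delta w$. Elsewhere $\delta(w^+)\ge0$. Thus $\cM^+_{1/2}(w^+)\ge-C$ in all of $\R$, and likewise for $w^-$. By Lemma \ref{mean},
\[
u\in C^{0,\kappa}_{loc}(\Omega),\qquad\int|u(x+h)-u(x)|\varrho\,dx\le C|h|^\kappa\quad(|h|\le1).
\]
If $\Omega=\R$, both statements hold with $\kappa=1$ by Theorem \ref{T1}, and we use this value. In either case \eqref{Tmod} shows that $f+T\in C^{0,\alpha\kappa}_{loc}(\Omega)$.

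Apply Lemma \ref{diff} for $\tilde F$ to $u(\cdot+h)$ and $u$, in both orders. It shows that
\[
v_h=|h|^{-\alpha\kappa}\bigl(u(\cdot+h)-u\bigr)
\]
satisfies $\cM^+_\eps v_h\ge-C$ and $\cM^-_\eps v_h\le C$ locally in $\Omega$, uniformly for small $h$. By Lemma \ref{CN}, $v_h$ is bounded in $C^{\beta_0}_{loc}(\Omega)$. So the third differences of $u$ with step $h$ are locally $O(|h|^{\beta_0+\alpha\kappa})$, and $u\in C^\beta_{loc}(\Omega)$ for every $\beta<\beta_0+\alpha\kappa$. As $\kappa$ does not depend on $\beta_0$, this holds for every $\beta<\sigma+\alpha\kappa$.

In particular $I[u]$ converges absolutely and is continuous in $\Omega$. The points of contact from above are dense, and so are those from below. Hence the equation holds at every point.

(c) Now $\alpha=\kappa=1$, and the estimates for $v_h$ are uniform over all unit balls. So
\[
\beta^*:=\sup\{\beta:\nabla u\in C^{\beta-1}(\R)\}\ge1+\sigma .
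\]
Let $1<r<\min\{m,\beta^*-\sigma/2\}$ with $r,r+\sigma\notin\mathbb N$. With $Q(t)=F(t)-t$, the equation reads
\[
\cL u=f-\int Q(\delta u(\cdot,y))\,d\nu(y),
\]
and $f\in C^r(\R)$. For $|y|>1$, the chain rule gives $\|Q(\delta u(\cdot,y))\|_{C^r}\le C|y|^\gamma$, because $\nabla_x\delta u(\cdot,y)$ is bounded in $C^{r-1}$.

For $|y|\le1$ we use the composition estimate $\|\Phi(z)\|_{C^r}\le C\|\Phi\|_{C^m[-1,1]}(1+\|z\|_{C^r})$, valid for $|z|\le1$; see \cite[Appendix A]{Hor}. Since $Q(0)=Q'(0)=0$, the functions $A^{-2}Q(At)$ are bounded in $C^m[-1,1]$ for bounded $A>0$. Take $A=\|\delta u(\cdot,y)\|_\infty\le C|y|$ and $z=\delta u(\cdot,y)/A$, the case $A=0$ being trivial. This gives
\[
\|Q(\delta u(\cdot,y))\|_{C^r}\le C\|\delta u(\cdot,y)\|_\infty\|\delta u(\cdot,y)\|_{C^r}\le C|y|^{1+\sigma/2}.
\]
Since $\gamma<\sigma<1+\sigma/2$, both bounds are integrable, and $\cL u\in C^r(\R)$.

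If $\eta$ is a standard mollifier, then $u-\phi*\eta$ is bounded, and $\cL(\phi*\eta)=(\cL\phi)*\eta$ has bounded derivatives of all orders. So (L4) gives $\beta^*\ge r+\sigma$. Hence $\beta^*\ge\min\{m+\sigma,\beta^*+\sigma/2\}$, which forces $\beta^*\ge m+\sigma$.
\end{proof}

\begin{rem}\label{sharp}
Let $\sigma>1$, $\phi=\sqrt{1+|x|^2}$ and $g(x,t)=t+\min\{1,|x_1|\}\arctan t$, and let $u=\phi+w$ be the solution in $\R$. Suppose that $F$ is positive somewhere, so that $I[\phi]>0$. Then $w>0$, because $w\ge0$ and at a zero of $w$ we would have $0\ge I[u]\ge I[\phi]$. Consequently $w$ and $g(x,w)$ cannot both be $C^1$ near a point of $\{x_1=0\}$.

For $F(t)=t$ it follows that $u\notin C^\beta_{loc}$ for any $\beta>1+\sigma$, since otherwise $\cL u\in C^1$. If instead $F\in C^1$ vanishes exactly on $[-1,1]$, then $u\in C^1$ would imply $I[u]\in C^1$. So $u\notin C^1$, and Lipschitz regularity is optimal under the assumptions of Theorem \ref{T1}.
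\end{rem}

\begin{thebibliography}{99}

\bibitem{BCI} G. Barles, E. Chasseigne, C. Imbert, \emph{On the Dirichlet problem for second-order elliptic integro-differential equations}, Indiana Univ. Math. J. 57 (2008), 213--246.

\bibitem{BI} G. Barles, C. Imbert, \emph{Second-order elliptic integro-differential equations: viscosity solutions' theory revisited}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 25 (2008), 567--585.

\bibitem{BBK} A. Bj\"orn, J. Bj\"orn, M. Kim, \emph{Capacities, Wiener criteria and fine continuity for nonlocal nonlinear equations}, arXiv:2608.24418.

\bibitem{Bj} J. Bj\"orn, \emph{Boundary estimates and a Wiener criterion for the fractional Laplacian}, Proc. Amer. Math. Soc. 152 (2024), 1053--1065.

\bibitem{BH} J. Bliedtner, W. Hansen, \emph{Potential Theory: An Analytic and Probabilistic Approach to Balayage}, Springer, 1986.

\bibitem{CCh} L. Caffarelli, F. Charro, \emph{On a fractional Monge-Amp\`ere operator}, Ann. PDE 1 (2015).

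\bibitem{CS1} L. Caffarelli, L. Silvestre, \emph{Regularity theory for fully nonlinear integro-differential equations}, Comm. Pure Appl. Math. 62 (2009), 597--638.

\bibitem{CS2} L. Caffarelli, L. Silvestre, \emph{Regularity results for nonlocal equations by approximation}, Arch. Ration. Mech. Anal. 200 (2011), 59--88.

\bibitem{FR} X. Fern\'andez-Real, X. Ros-Oton, \emph{Integro-Differential Elliptic Equations}, Birkh\"auser, 2024.

\bibitem{Hor} L. H\"ormander, \emph{The boundary problems of physical geodesy}, Arch. Ration. Mech. Anal. 62 (1976), 1--52.

\bibitem{Imb} C. Imbert, \emph{Alexandroff-Bakelman-Pucci estimate and Harnack inequality for degenerate/singular fully non-linear elliptic equations}, arXiv:0903.1699.

\bibitem{KLL} M. Kim, K.-A. Lee, S.-C. Lee, \emph{The Wiener criterion for nonlocal Dirichlet problems}, arXiv:2203.16815.

\bibitem{Lan} N. S. Landkof, \emph{Foundations of Modern Potential Theory}, Springer, 1972.

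\bibitem{LL} K.-A. Lee, S.-C. Lee, \emph{The Wiener criterion for fully nonlinear elliptic equations}, arXiv:2301.00960.

\bibitem{Mil} K. Miller, \emph{Nonequivalence of regular boundary points for the Laplace and nondivergence equations, even with continuous coefficients}, Ann. Scuola Norm. Sup. Pisa 24 (1970).

\bibitem{Mou} C. Mou, \emph{Perron's method for nonlocal fully nonlinear equations}, Anal. PDE 10 (2017), 1227--1254.

\bibitem{Ser} J. Serra, \emph{$C^{\sigma+\alpha}$ regularity for concave nonlocal fully nonlinear elliptic equations with rough kernels}, arXiv:1405.0930.

\bibitem{Sil} L. Silvestre, \emph{H\"older estimates for solutions of integro-differential equations like the fractional Laplace}, Indiana Univ. Math. J. 55 (2006), 1155--1174.

\bibitem{Yu} H. Yu, \emph{A Dirichlet problem for nonlocal degenerate elliptic operators with internal nonlinearity}, arXiv:1602.02341.

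\end{thebibliography}

\end{document}
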